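# The Reilly bound for the Kohn Laplacian: the first $n+1$ eigenvalues and the equality case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Son bounded the first positive eigenvalue of the Kohn Laplacian on $M^{2n+1}$ by $n$ times the average transverse curvature, and asked whether equality forces $M$ to be a sphere. Under the same hypotheses, we show that the same quantity bounds the arithmetic mean of the first $n+1$ positive eigenvalues. The number $n+1$ is optimal. We also strictly lower their bound whenever the curvature is not constant. Finally, we answer their question. For hypersurfaces in $\mathbb C^{n+1}$, equality forces a sphere if and only if $n\neq2$. In $\mathbb C^3$ there is exactly one further family of extremals, diffeomorphic to $S^3\times S^2$.

## 1. Introduction

Throughout, $(M^{2n+1},\theta)$, $n\ge1$, is a closed, connected, embeddable, strictly pseudoconvex pseudohermitian manifold with Reeb field $T$. Integrals of functions are taken against $\theta\wedge(d\theta)^n$, normalized to have total mass one. We write
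$$0<\lambda_1\le\lambda_2\le\cdots$$
for the positive eigenvalues of $\Box_b=\bar\partial_b^*\bar\partial_b$ on functions, **counted with multiplicity**.

Following Son [So], a smooth CR map $F:M\to\mathbb C^m$ is *semi-isometric* if
$$d\theta=i\sum_j dF^j\wedge d\bar F^j .$$
We do not require $F$ to be an immersion. Put
$$H=-iTF,\qquad r=|H|^2,\qquad r_{\rm av}=\int r .$$
Let $\Theta=\frac i2\sum(z_jd\bar z_j-\bar z_jdz_j)$. Every CR immersion $F$ into a sphere is semi-isometric for $\theta=F^*\Theta$.

### 1.1. Previous results

Let $M=\{\rho=0\}\subset\mathbb C^{n+1}$ and $\theta=\frac i2(\bar\partial\rho-\partial\rho)|_M$. Suppose that near $M$
$$(\rho+\nu)^N-\psi=\sum_{j=1}^m|f^j|^2,\tag{1.1}$$
where $N,\nu>0$, the function $\psi$ is pluriharmonic, and the $f^j$ are holomorphic. The main theorem of Li and Son [LS, Theorem 1.1] states that
$$\lambda_1\le n\int r[\rho]+\frac{n(N-1)}\nu .$$
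Here $r[\rho]=\rho_{j\bar k}\xi^j\bar\xi^k$ is the transverse curvature, and $\xi$ is the $(1,0)$ field along $M$ with $T=i(\xi-\bar\xi)$ and $\xi\rho=1$.

Applying $\partial\bar\partial$ to (1.1) shows that $F=(N\nu^{N-1})^{-1/2}f$ is semi-isometric, with
$$r=|\xi F|^2=r[\rho]+(N-1)/\nu .$$
Thus this theorem and its corollary for immersions into spheres [LS, Corollary 1.2] are both instances of
$$\lambda_1\le n\,r_{\rm av}.\tag{1.2}$$
Son [So, Theorem 1.1] stated (1.2) for all semi-isometric immersions. To my knowledge it is the best bound known in this setting.

Equality in (1.2) was known to imply that the nonzero components of $\Box_b\bar F$ are first eigenfunctions. In the special case where $\rho_{j\bar k}=\delta_{jk}$ on the domain bounded by $M$, Li, Lin and Son [LLS, Theorem 1.2] showed that equality forces a sphere. Whether equality always forces a sphere is posed as an open question after Corollary 1.2 of [LS]. Dall'Ara and Son [DS] proved a related sharp bound for $\lambda_1$ on Reinhardt three-tori in $\mathbb C^2$, for a differently normalized contact form.

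### 1.2. New results

**Theorem A.** *Let $F:M\to\mathbb C^m$ be semi-isometric. Then*
$$\frac{\lambda_1+\dots+\lambda_{n+1}}{n+1}\le n\,r_{\rm av}.\tag{1.3}$$
*Moreover, for every smooth real function $\phi$ with $\int\phi=1$,*
$$\lambda_1\le\frac{n+1}{\lambda_1^{-1}+\dots+\lambda_{n+1}^{-1}}\le\int\Big(nr\phi^2+\frac1n|\partial_b\phi|^2\Big).\tag{1.4}$$
*In particular, if $r$ is not constant, then*
$$\lambda_1\le n\,r_{\rm av}-\frac{n^3\big(\int(r-r_{\rm av})^2\big)^2}{\int\big(n^2r(r-r_{\rm av})^2+|\partial_br|^2\big)}.\tag{1.5}$$

So, under exactly the hypothesis (1.1) of Li and Son,
$$\frac{\lambda_1+\dots+\lambda_{n+1}}{n+1}\le n\int r[\rho]+\frac{n(N-1)}\nu .$$
On the unit sphere, $r=1$, $\lambda_1=\dots=\lambda_{n+1}=n$ and $\lambda_{n+2}=n+1$ [Fo]. Hence (1.3) is sharp, and it fails for the mean of any larger number of eigenvalues.

A *similarity* replaces $(\theta,F)$ by $(c\theta,\sqrt c\,UF+a)$, with $c>0$, $U$ unitary and $a\in\mathbb C^m$. We also allow discarding zero coordinates. A similarity divides $r$ and every $\lambda_k$ by $c$. For $0<\tau<1$ let
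$$Q_\tau=\Big\{z\in\mathbb C^{n+2}:\ |z|=1,\ \sum z_j^2=\tau\Big\}.$$
These are the Morimoto–Nagano hypersurfaces of the affine quadric (see [Is]). Each is diffeomorphic to the unit tangent bundle of $S^{n+1}$, so none is a sphere.

**Theorem B.** *For a semi-isometric map $F$, the following are equivalent.*

1. *Equality holds in (1.3).*
2. *Equality holds in (1.2).*
3. *After a similarity, $\theta=F^*\Theta$ and one of the following holds.*
   - **(Cone)** *$F$ is an immersion into the unit sphere, $TF=iF$, the pseudohermitian torsion vanishes, and $\lambda_1=n$.*
   - **(Quadric)** *$F$ is a CR diffeomorphism onto $Q_\tau$ for some $\tau\in(0,1)$.*

*On $(Q_\tau,\Theta)$ we have $r=1/(1-\tau^2)$ and $\lambda_1=n/(1-\tau^2)$.*

For immersions into spheres, the question of Li and Son therefore has a negative answer in every dimension. The condition $\lambda_1=n$ in the cone case is not automatic [LS, Example 3.3], and we do not list all cones that satisfy it. For hypersurfaces the classification is complete.

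**Theorem C.** *Let $F:M\to\mathbb C^m$ be semi-isometric.*

1. *Suppose $M$ bounds a relatively compact strictly pseudoconvex domain in a Stein manifold. Then equality holds in (1.2), or in (1.3), if and only if, after a similarity, $\theta=F^*\Theta$ and $F$ is a CR diffeomorphism onto $S^{2n+1}$ or onto some $Q_\tau$.*
2. *If $M\subset\mathbb C^{n+1}$ and $n\ne2$, only the sphere occurs.*
3. *If $n=2$, every $Q_\tau$ occurs as a hypersurface of $\mathbb C^3$ satisfying (1.1) with $N=\nu=1$ and $\psi=0$.*

The new ingredient in Theorem A is Lemma 3.1, which uses the complex filling of $M$ to bound the energy of $F$ in each single direction. The rearrangement step that follows it is standard. For Riemannian Reilly inequalities involving several eigenvalues, see [Ex]. Theorem C(3) uses Fang's recent embedding theorem [Fa].

## 2. Preliminaries

We use two standard facts.

**Spectrum** [BG, BE, Ko]. The orthogonal complement of $\ker\Box_b=\ker\bar\partial_b$ in $L^2(M)$ has an orthonormal basis of smooth eigenfunctions, and $\lambda_k\to\infty$.

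**Filling** [HL, Lem, KR]. The manifold $M$ is the boundary of a relatively compact strictly pseudoconvex domain $\Omega$ in a complex manifold. Every smooth CR function on $M$ extends holomorphically to $\Omega$, smoothly up to the boundary. We denote the extension by the same letter.

We work in local frames $Z_\alpha$ of $T^{1,0}M$ with $d\theta=i\sum\theta^\alpha\wedge\theta^{\bar\alpha}$, and we sum over repeated Greek indices. Subscripts denote Tanaka–Webster derivatives, with $0$ standing for $T$. Let $A_{\alpha\beta}$ be the torsion and $R_{\alpha\bar\beta}$ the Ricci tensor. The commutation relations [Lee, §2] include
$$u_{\alpha\beta}=u_{\beta\alpha},\qquad u_{\alpha\bar\beta}-u_{\bar\beta\alpha}=i\delta_{\alpha\beta}u_0,\qquad u_{0\alpha}-u_{\alpha0}=A_{\alpha\beta}u_{\bar\beta},$$
$$u_{\alpha\beta\bar\beta}-u_{\alpha\bar\beta\beta}=in\,u_{\alpha0}+R_{\alpha\bar\beta}u_\beta .$$

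Put $D=-iT$, a symmetric operator. Put $B_{\alpha\beta}=-iA_{\alpha\beta}$, a symmetric tensor, and $B_{\bar\alpha\bar\beta}=\overline{B_{\alpha\beta}}$. For a CR function $u$ the relations give
$$u_{\alpha\bar\beta}=-\delta_{\alpha\beta}Du,\qquad (Du)_{\bar\alpha}=-B_{\bar\alpha\bar\beta}u_\beta,\qquad u_{\alpha0}=i(Du)_\alpha,\tag{2.1}$$
$$u_{\alpha\beta\bar\beta}=R_{\alpha\bar\beta}u_\beta-(n+1)(Du)_\alpha .\tag{2.2}$$
A function annihilated by all $Z_\alpha$ and $Z_{\bar\alpha}$ is constant.

It is convenient to use the conjugate of $\Box_b$,
$$Lu=\partial_b^*\partial_bu=-u_{\alpha\bar\alpha}.$$
It has the same eigenvalues as $\Box_b$, and $L=\Box_b+nD$. In particular, $LF=nH$.

For $x,y\in\mathbb C^m$ write $x\cdot y=\sum x_jy_j$ and $\langle x,y\rangle=x\cdot\bar y$. Since $dF=F_\alpha\theta^\alpha+iH\theta$, semi-isometry means that
$$\langle F_\alpha,F_\beta\rangle=\delta_{\alpha\beta},\qquad\langle F_\alpha,H\rangle=0.\tag{2.3}$$
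By (2.1), $F_{\alpha\bar\beta}=-\delta_{\alpha\beta}H$ and $H_{\bar\alpha}=-B_{\bar\alpha\bar\beta}F_\beta$. Differentiating (2.3) and $r=|H|^2$ therefore gives
$$\langle F_{\alpha\beta},F_\gamma\rangle=0,\quad \langle F_{\alpha\beta},H\rangle=B_{\alpha\beta},\quad \langle H_\alpha,F_\beta\rangle=r\delta_{\alpha\beta},\quad \langle H_\alpha,H\rangle=r_\alpha.\tag{2.4}$$

## 3. Proof of Theorem A

**Lemma 3.1.** *Let $e\in\mathbb C^m$ be a unit vector and $f=\langle F,e\rangle$. Then*
$$\int|\partial_bf|^2\le\frac n{n+1}.$$
*If equality holds, then $e\in\operatorname{span}_{\mathbb C}(F_1,\dots,F_n,H)$ at every point where $r>0$.*

*Proof.* Choose unitary coordinates with $f=F^1$, and extend $F$ to the filling $\Omega$. On $\bar\Omega$ put
$$\eta=i\,df\wedge d\bar f,\qquad \omega'=i\sum_{j\ge2}dF^j\wedge d\bar F^j,\qquad \omega=\eta+\omega'=d(F^*\Theta).$$
On $M$, the form $\theta-F^*\Theta$ is closed, while $\omega^n$ and $\eta\wedge\omega^{n-1}$ are exact. So Stokes' theorem gives
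$$\int_M\theta\wedge(d\theta)^n=\int_\Omega\omega^{n+1},$$
$$\int_M|\partial_bf|^2\,\theta\wedge(d\theta)^n=n\int_M\theta\wedge\eta\wedge\omega^{n-1}=n\int_\Omega\eta\wedge\omega^n .$$
Since $\eta^2=0$, we have $\omega^{n+1}=(n+1)\eta\wedge\omega^n+(\omega')^{n+1}$. Hence
$$\int|\partial_bf|^2=\frac n{n+1}\left(1-\frac{\int_\Omega(\omega')^{n+1}}{\int_\Omega\omega^{n+1}}\right).$$
The form $\omega'$ is semipositive, which proves the inequality.

If equality holds, then $(\omega')^{n+1}=0$ on $\bar\Omega$. Thus $(F^2,\dots,F^m)$ has complex rank at most $n$ everywhere. At a boundary point with $r>0$, the image of $dF$ is the $(n+1)$-dimensional space $\operatorname{span}(F_1,\dots,F_n,H)$. The orthogonal projection of this space to $e^\perp$ has a kernel, so the space contains $e$. ∎

Let $u_k$ be orthonormal eigenfunctions with $Lu_k=\lambda_ku_k$, and put
$$a_k=\sqrt{\lambda_k}\int F\bar u_k\in\mathbb C^m,\qquad w_k=\frac{n+1}n|a_k|^2 .$$
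By Parseval's identity,
$$\sum_k|a_k|^2=\int|\partial_bF|^2=n,\qquad \sum_k\lambda_k|a_k|^2=\int|LF|^2=n^2r_{\rm av}.$$
By Lemma 3.1, every unit vector $e$ satisfies
$$\sum_k|\langle a_k,e\rangle|^2=\int|\partial_b\langle F,e\rangle|^2\le\frac n{n+1}.\tag{3.1}$$
Taking $e$ parallel to $a_k$ gives $w_k\le1$. Thus
$$0\le w_k\le1,\qquad\sum_k w_k=n+1,\qquad\sum_k\lambda_kw_k=n(n+1)r_{\rm av}.\tag{3.2}$$
It follows that
$$n(n+1)r_{\rm av}-\sum_{k\le n+1}\lambda_k=\sum_{k\le n+1}(1-w_k)(\lambda_{n+1}-\lambda_k)+\sum_{k>n+1}w_k(\lambda_k-\lambda_{n+1}).\tag{3.3}$$
Every term on the right is nonnegative. This proves (1.3).

For (1.4), put
$$\Psi=\partial_b^*(\phi\,\partial_bF)=n\phi H-\phi_{\bar\alpha}F_\alpha .$$
The components of $\Psi$ are orthogonal to $\ker L$. By (2.3),
$$|\Psi|^2=n^2r\phi^2+|\partial_b\phi|^2,\qquad \int\langle F,\Psi\rangle=\int\phi\,|\partial_bF|^2=n .$$
The projection of $F$ to $(\ker L)^\perp$ has squared norm $\sum|a_k|^2/\lambda_k$. So Cauchy–Schwarz and (3.2) give
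$$n^2\le\|\Psi\|^2\,\frac n{n+1}\sum_k\frac{w_k}{\lambda_k}\le\|\Psi\|^2\,\frac n{n+1}\sum_{k\le n+1}\frac1{\lambda_k}.$$
This is (1.4).

Finally, take $\phi=1-s(r-r_{\rm av})$. The right side of (1.4) becomes
$$nr_{\rm av}-2ns\int(r-r_{\rm av})^2+\frac{s^2}n\int\big(n^2r(r-r_{\rm av})^2+|\partial_br|^2\big).$$
Minimizing over $s\in\mathbb R$ gives (1.5). ∎

## 4. The first eigenvalue of $Q_\tau$

**Proposition 4.1.** *For the inclusion of $(Q_\tau,\Theta)$ in $\mathbb C^{n+2}$, we have $r=1/(1-\tau^2)$ and $\lambda_1=n/(1-\tau^2)$.*

The proof reduces $\Box_b$ to block tridiagonal matrices whose off-diagonal blocks have opposite signs. Dall'Ara and Son [DS] exploited such a sign pattern for a Reinhardt torus.

*Proof.* **Step 1: the curvature.** The complex tangent space at $z$ is $\{z,\bar z\}^\perp$. The vector
$$H=\frac{z-\tau\bar z}{1-\tau^2}$$
is orthogonal to it and satisfies $z\cdot H=0$ and $\langle H,z\rangle=1$. Hence $iH$ is the Reeb field, and $r=|H|^2=1/(1-\tau^2)$. By (1.2), it remains to prove that $\lambda_1\ge n/(1-\tau^2)$.

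**Step 2: a formula for $\Box_b$.** Let $e_0,\dots,e_{n+1}$ be the standard basis of $\mathbb R^{n+2}$. Choose $s>0$ with $\cosh2s=1/\tau$. Then $Q_\tau=SO(n+2)/SO(n)$ is the orbit of
$$p=\sqrt\tau\,(\cosh s\;e_0+i\sinh s\;e_{n+1}).$$
Write $a\wedge b=ab^{t}-ba^{t}$. For $1\le\alpha\le n$, consider the left-invariant vector fields
$$X_\alpha=e_\alpha\wedge e_0,\qquad Y_\alpha=e_\alpha\wedge e_{n+1},\qquad J=e_{n+1}\wedge e_0 .$$
They are skew-adjoint, and for each $\alpha$,
$$[J,X_\alpha]=Y_\alpha,\qquad[J,Y_\alpha]=-X_\alpha,\qquad[X_\alpha,Y_\alpha]=J .$$
On each finite-dimensional Peter–Weyl summand of $L^2(SO(n+2))$ we therefore have
$$W_\alpha(s):=\cosh s\;Y_\alpha-i\sinh s\;X_\alpha=e^{isJ}Y_\alpha e^{-isJ}.\tag{4.1}$$

The vectors $\partial/\partial\bar z_\alpha$ form a unitary basis of $T^{0,1}_pQ_\tau$. They lift to
$$\frac1{2\sqrt\tau}\Big(\frac{X_\alpha}{\cosh s}+\frac{iY_\alpha}{\sinh s}\Big)=\frac{i\,W_\alpha(s)}{\sqrt\tau\,\sinh2s}.$$
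We have $W_\alpha(s)^*=-W_\alpha(-s)$ and $\tau\sinh 2s=\sqrt{1-\tau^2}$. Hence, on right $SO(n)$-invariant functions,
$$(1-\tau^2)\Box_b=-\tau\sum_\alpha W_\alpha(-s)W_\alpha(s).$$

Let $\mathcal V$ be the space of right $SO(n)$-invariant functions in one Peter–Weyl summand. It is preserved by the self-adjoint operators $\Delta=-\sum Y_\alpha^2$ and $S=iJ$. The bracket relations give $[J,\Delta]=2\sum X_\alpha Y_\alpha-nJ$. Conjugating by $e^{isJ}$ shows that $(1-\tau^2)\Box_b|_{\mathcal V}$ is similar to
$$-\tau\sum_\alpha W_\alpha(-2s)Y_\alpha=\Delta+\sqrt{1-\tau^2}\;C,\qquad C=\tfrac12\big([\Delta,S]-nS\big).\tag{4.2}$$

**Step 3: the tridiagonal structure.** Identify $SO(n+2)/SO(n)$ with the unit tangent bundle of $S^{n+1}$ by $g\mapsto(x,y)=(ge_0,ge_{n+1})$. Then $\Delta$ is the Laplacian of the fibres $S^n$, and $J$ generates the geodesic flow. So $\mathcal V=\bigoplus_{l\ge0}\mathcal V_l$, where $\Delta=l(l+n-1)$ on $\mathcal V_l$.

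We recall the standard fact (cf. [GK]) that $J\mathcal V_l\subset\mathcal V_{l+1}\oplus\mathcal V_{l-1}$. An element of $\mathcal V_l$ has the form $\sigma_x(y,\dots,y)$ for a symmetric $l$-tensor $\sigma$. Its image under $J$ is $(\nabla_y\sigma)(y,\dots,y)$, which has components only in degrees $l+1,l-1,l-3,\dots$. Skew-adjointness of $J$ excludes the degrees below $l-1$.

Write $S=S_++S_-$, where $S_\pm\mathcal V_l\subset\mathcal V_{l\pm1}$ and $S_-=S_+^*$. The eigenvalues of $\Delta$ on $\mathcal V_{l+1}$ and $\mathcal V_l$ differ by $2l+n$. Hence
$$Cv=l\,S_+v-(l+n-1)\,S_-v\qquad(v\in\mathcal V_l).$$

Both $\Delta$ and $C$ annihilate $\mathcal V_0$, so they act on $\mathcal V/\mathcal V_0\cong\bigoplus_{l\ge1}\mathcal V_l$. Give this quotient the inner product
$$(v,w)'=\sum_{l\ge1}c_l\,(v_l,w_l)_{L^2},\qquad c_1=1,\quad l\,c_{l+1}=(l+n)\,c_l .$$
For $v\in\mathcal V_l$ and $w\in\mathcal V_{l+1}$ with $l\geq 1$,
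$$(Cv,w)'=l\,c_{l+1}(S_+v,w)_{L^2}=(l+n)\,c_l\,(v,S_-w)_{L^2}=-(v,Cw)' .$$
So $C$ is skew-adjoint on the quotient, while $\Delta$ is self-adjoint with $\Delta\ge n$. Every eigenvalue of (4.2) on the quotient therefore has real part at least $n$.

An eigenvector of (4.2) with nonzero eigenvalue does not lie in $\mathcal V_0$, so it survives in the quotient. Thus every nonzero eigenvalue of $(1-\tau^2)\Box_b|_{\mathcal V}$ is at least $n$. Since $L^2(Q_\tau)$ is the orthogonal sum of the spaces $\mathcal V$, the proof is complete. ∎

**Remark 4.2.** For $n\ge2$, the manifold $Q_\tau$ is simply connected. For $n=1$ it is $SO(3)$, and its double cover $SU(2)$ is Rossi's non-embeddable CR sphere [Ro]. Indeed, a function on $SU(2)$ annihilated by $Y_1$ is invariant under the central element $\exp(2\pi Y_1)=-1$. By (4.1), the same holds for each Peter–Weyl component of a CR function, so CR functions do not separate points.

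## 5. Proof of Theorem B

The implication (3)⇒(2) is Proposition 4.1 in the quadric case. In the cone case it holds because $r=|F|^2=1$. The implication (2)⇒(1) follows from (1.3).

### 5.1. Proof of (1)⇒(2)

Suppose that equality holds in (1.3) but $c:=\lambda_1/n<r_{\rm av}$. Then $\lambda_1<\lambda_{n+1}$, so (3.3) forces $w_1=1$. Put
$$e=a_1/|a_1|,\qquad f=\langle F,e\rangle,\qquad h=\langle H,e\rangle .$$
Equality holds in (3.1), and $\langle a_k,e\rangle=0$ for $k\ge2$. Thus $f\in\ker L\oplus\mathbb Cu_1$. Since $Lf=nh$, this gives $h_\alpha=cf_\alpha$.

On $\{r>0\}$, the equality case of Lemma 3.1 gives
$$e=\overline{f_\beta}\,F_\beta+\frac{\bar h}r\,H.\tag{5.1}$$
By (2.4), it follows that $h_\alpha=\langle H_\alpha,e\rangle=rf_\alpha+hr_\alpha/r$. This says that $(h/r)_\alpha=f_\alpha$. Consequently
$$\partial_b\big(h(1-c/r)\big)=0\quad\text{on }\{r>0\}.$$

Define $v=h(1-c/r)$ on $\{r>c\}$ and $v=0$ elsewhere. Then $v$ is Lipschitz and $\partial_bv=0$ almost everywhere. Hence
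$$0=\int f_\alpha\overline{v_\alpha}=\int(Lf)\,\bar v=n\int_{\{r>c\}}|h|^2(1-c/r).$$
So $h=0$ on the open set $\{r>c\}$, which is nonempty because $c<r_{\rm av}$. On this set we also have $f_\alpha=h_\alpha/c=0$. Now (5.1) gives $e=0$, a contradiction.

### 5.2. Proof of (2)⇒(3)

Rescale so that $\lambda_1=n$. By (3.2), $w_k=0$ whenever $\lambda_k>\lambda_1$. So $LF-nF\in\ker L$, that is,
$$H_\alpha=F_\alpha .$$
Then (2.4) gives $r\equiv1$, and in particular $F$ is an immersion.

**Step 1: the torsion.** The map $G=\bar F-\bar H$ is CR, and by (2.1),
$$G_\alpha=B_{\alpha\beta}\overline{F_\beta}.\tag{5.2}$$
Put $K=DG$, so that $\bar K=DH-H$. We have $F_{\alpha0}=iH_\alpha=iF_\alpha$. Differentiating $\langle H,F_\alpha\rangle=0$ along $T$ therefore gives $\langle DH,F_\alpha\rangle=0$. Together with (5.2), this yields
$$K\cdot F_\alpha=0,\qquad G_\alpha\cdot H=0.\tag{5.3}$$

Differentiate (5.2) in the direction $Z_{\bar\gamma}$ and use (2.1):
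$$-\delta_{\alpha\gamma}K=B_{\alpha\beta,\bar\gamma}\overline{F_\beta}+B_{\alpha\beta}\overline{F_{\beta\gamma}} .$$
Take the dot product with $F_\mu$, and then with $H$. By (2.4) and (5.3),
$$B_{\alpha\beta,\bar\gamma}=0,\qquad B_{\alpha\beta}\overline{F_{\beta\gamma}}=-\delta_{\alpha\gamma}K,\qquad B_{\alpha\beta}B_{\bar\beta\bar\gamma}=\kappa\,\delta_{\alpha\gamma},\tag{5.4}$$
where $\kappa=-K\cdot H$. Since $B$ is symmetric, $\kappa$ is real and nonnegative. By (2.1) and (5.3),
$$\kappa_{\bar\alpha}=B_{\bar\alpha\bar\beta}\,(G_\beta\cdot H+K\cdot F_\beta)=0 .$$
So $\kappa$ is constant.

If $\kappa=0$, the torsion vanishes and $G$ is constant. Translate $F$ so that $F=H$. Then $|F|=1$, $TF=iF$ and $F^*\Theta=\operatorname{Im}\langle dF,F\rangle=\theta$. This is the cone case.

**Step 2: a closed system when $\kappa>0$.** Put $V=-\bar K/\kappa$. By (5.3) and (5.4),
$$F_{\alpha\beta}=B_{\alpha\beta}V,\qquad\langle V,F_\alpha\rangle=0,\qquad\langle V,H\rangle=1 .$$
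Differentiating the last identity of (5.4), and using the first, gives $B_{\alpha\beta,\gamma}=0$. Also $K_{\bar\alpha}=-B_{\bar\alpha\bar\beta}G_\beta=-\kappa\overline{F_\alpha}$, so $V_\alpha=F_\alpha$.

Identity (2.2) for $F$ reads
$$B_{\alpha\beta}V_{\bar\beta}=R_{\alpha\bar\beta}F_\beta-(n+1)F_\alpha .$$
As $B$ is invertible, $V_{\bar\beta}$ lies in the span of the $F_\gamma$. Its coefficients are
$$\langle V_{\bar\beta},F_\gamma\rangle=-\langle V,F_{\gamma\beta}\rangle=-|V|^2B_{\bar\beta\bar\gamma}.$$
With $q=\kappa|V|^2$, we obtain
$$V_{\bar\beta}=-|V|^2B_{\bar\beta\bar\gamma}F_\gamma,\qquad R_{\alpha\bar\beta}=(n+1-q)\,\delta_{\alpha\beta},\qquad K_\alpha=q\,G_\alpha .$$

Next, (5.2) gives $G_{\alpha\beta}=-B_{\alpha\beta}\bar H$, and hence $G_{\alpha\beta\bar\beta}=-G_\alpha$. Identity (2.2) for $G$ now reads
$$-G_\alpha=(n+1-q)G_\alpha-(n+1)q\,G_\alpha .$$
Since $G_\alpha\neq0$, we get $q=1$. That is, $|V|^2=1/\kappa$.

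Since $\langle V,H\rangle=|H|=1$, we have $\kappa\le1$, with equality only if $V=H$. In that case $DH=H+\bar K=0$, and so
$$1=\int\langle DF,H\rangle=\int\langle F,DH\rangle=0,$$
which is absurd. Hence $0<\kappa<1$, and we have the system
$$F_{\alpha\beta}=B_{\alpha\beta}V,\quad F_{\alpha\bar\beta}=-\delta_{\alpha\beta}H,\quad H_\alpha=V_\alpha=F_\alpha,\quad H_{\bar\alpha}=\kappa V_{\bar\alpha}=-B_{\bar\alpha\bar\beta}F_\beta.\tag{5.5}$$

**Step 3: integration.** By (5.5), the map $F-(H-\kappa V)/(1-\kappa)$ is constant. Translate $F$ so that
$$F=\frac{H-\kappa V}{1-\kappa}.$$
Then $|F|^2=1/(1-\kappa)$ and $\langle dF,F\rangle=i\theta$. In particular, $\theta=F^*\Theta$.

The vectors $F_1,\dots,F_n,H,V$ are linearly independent. By (5.5), their span $E$ is preserved by horizontal differentiation. Taking commutators, it is preserved by all differentiation. So $E$ is a fixed $(n+2)$-dimensional subspace, and it contains $F(M)$.

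At each point of $M$, define a symmetric bilinear form $b$ on $E$ by
$$b(F_\alpha,F_\beta)=B_{\alpha\beta},\qquad b(F_\alpha,H)=b(F_\alpha,V)=0,$$
$$b(H,H)=-\kappa,\qquad b(H,V)=b(V,V)=-1 .$$
We claim that $b$ does not depend on the point. It suffices to check the Leibniz rule on these pairs for $Z_\gamma$ and $Z_{\bar\gamma}$. The prescribed values have zero horizontal covariant derivative. By (5.5), the only pairs that produce nonzero terms are $(F_\alpha,H)$ and $(F_\alpha,V)$. They give
$$B_{\alpha\gamma}\big(b(V,H)+1\big),\qquad-\delta_{\alpha\gamma}\big(b(H,H)+\kappa\big),$$
$$B_{\alpha\gamma}\big(b(V,V)+1\big),\qquad-\delta_{\alpha\gamma}\big(b(H,V)+1\big).$$
All four vanish, which proves the claim.

In the orthonormal basis $F_1,\dots,F_n,\ H,\ \sqrt{\kappa/(1-\kappa)}\,(V-H)$, the matrix of $b/\sqrt\kappa$ is
$$\frac B{\sqrt\kappa}\ \oplus\ \begin{pmatrix}-\sqrt\kappa&-\sqrt{1-\kappa}\\-\sqrt{1-\kappa}&\sqrt\kappa\end{pmatrix}.$$
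This matrix is symmetric and unitary. By Takagi's factorization, $E$ has unitary coordinates in which $b(z,z)=\sqrt\kappa\sum z_j^2$.

Since $b(F,F)=\kappa/(1-\kappa)$, the map $\sqrt{1-\kappa}\,F$ takes values in $Q_{\sqrt\kappa}$. It is a CR immersion between closed connected manifolds of the same dimension, so it is a covering. As $M$ is embeddable, Remark 4.2 shows that it is a diffeomorphism. This is the quadric case. ∎

## 6. Proof of Theorem C

**Part 1.** Let $M=\partial\Omega$, with $\Omega$ a domain in a Stein manifold $\mathcal X$. By Theorem B, it suffices to show that in the cone case $F$ is a diffeomorphism onto a sphere $S^{2n+1}$. So assume that $B=0$, $DF=F$, $|F|=1$ on $M$, and $\lambda_1=n$.

*The operator $D$ extends to a holomorphic vector field.* By (2.1), $D$ preserves CR functions. Embed $\mathcal X$ as a closed submanifold of a complex Euclidean space with coordinates $\zeta_j$. Extend the functions $D\zeta_j$ to $\Omega$, and put $\xi=\sum(D\zeta_j)\,\partial/\partial\zeta_j$.

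If an entire function $g$ vanishes on $\mathcal X$, then $\xi g$ vanishes on $M$, and hence on $\Omega$. So $\xi$ is a holomorphic vector field tangent to $\Omega$. For every smooth CR function $u$, the function $\xi u$ is the extension of $Du$. In particular, $\xi F=F$.

*The field $\xi$ has a zero.* By the maximum principle, $|F|\le1$ on $\Omega$. So $|F|^2$ attains its minimum at an interior point $o$. Since $\xi|F|^2=|F|^2$, we have $F(o)=0$. The set $F^{-1}(0)$ is a compact analytic subset of a Stein manifold, so it is finite. It is invariant under the local flow of $\xi$. Hence $\xi(o)=0$.

*The weights at $o$ are at least one.* Since the torsion vanishes, $D$ commutes with $L$. So the spectral projections $P_\lambda$ of $L$ commute with $\Box_b=L-nD$. Every smooth CR function $u$ therefore has an $L^2$ expansion
$$u=\text{const}+\sum_{\lambda\ge n}P_\lambda u$$
in smooth CR functions, with $D(P_\lambda u)=(\lambda/n)P_\lambda u$. The component in $\ker L$ is constant because both $\partial_b$ and $\bar\partial_b$ annihilate it.

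Holomorphic functions are harmonic for a Kähler metric on $\mathcal X$. By the Poisson representation, the expansion converges locally uniformly in $\Omega$.

Let $\mathfrak m$ be the maximal ideal of holomorphic germs at $o$. It follows that $\mathfrak m/\mathfrak m^2$ is spanned by eigenvectors of $\xi$ with real eigenvalues at least $1$. Hence all eigenvalues of $\xi$ on $\mathfrak m^k/\mathfrak m^{k+1}$ are at least $k$.

*Conclusion.* Each function $f=\langle F,e\rangle$ satisfies $\xi f=f$ and $f(o)=0$. Unless $f\equiv0$, it must therefore vanish to order exactly one at $o$. So $f\equiv0$ whenever $e\perp dF_o(T_o\Omega)$.

Thus $F(M)$ lies in the unit sphere of a complex subspace of dimension at most $n+1$. Since $F$ is an immersion, it is a covering of $S^{2n+1}$, and hence a diffeomorphism.

**Part 2.** We follow Isaev's argument [Is, §2]. Let $M=\partial\Omega\subset\mathbb C^{n+1}$, and let $F:M\to Q_\tau$ be a CR diffeomorphism. Put
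$$U=\Big\{z\in\mathbb C^{n+2}:\ \sum z_j^2=\tau,\ |z|<1\Big\}.$$
By the maximum principle, $F$ extends to a proper holomorphic map $\Omega\to U$. Its inverse on $Q_\tau$ extends to a holomorphic map $\Phi:U\to\mathbb C^{n+1}$. The identity $\Phi\circ F=\mathrm{id}$ holds on $M$, and hence on $\Omega$.

So $F:\Omega\to U$ is injective, open and closed. Since $U$ is connected, $F$ is biholomorphic with inverse $\Phi$. Then $\Phi$ restricts to a totally real embedding of $U\cap\mathbb R^{n+2}\cong S^{n+1}$ into $\mathbb C^{n+1}$.

For $d\ge2$, the sphere $S^d$ has a totally real embedding into $\mathbb C^d$ only when $d=3$ ([Gr, p. 193], [SZ]; see [Is, §2]). Hence $n=2$.

**Part 3.** Let $n=2$. Fang [Fa, Theorem 1.2] proved that, for every $t>1$, a neighbourhood of $\{|z|^2\le t\}$ in the quadric $\{\sum z_j^2=1\}\subset\mathbb C^4$ embeds holomorphically in $\mathbb C^3$. For $t$ close to $1$ this goes back to the Ahern–Rudin map; see [Is].

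Take $t=1/\tau$ and rescale. We obtain a biholomorphism $\Phi$ from a neighbourhood of $\bar U$ in $\{\sum z_j^2=\tau\}$ onto an open subset of $\mathbb C^3$. Put
$$M=\Phi(Q_\tau),\qquad f=\Phi^{-1},\qquad\rho=\sum_{j=1}^4|f^j|^2-1 .$$
Then (1.1) holds with $N=\nu=1$ and $\psi=0$, and $\theta=f^*\Theta$. By Proposition 4.1 and (1.3),
$$\lambda_1=\lambda_2=\lambda_3=\frac2{1-\tau^2}=2\,r[\rho].$$
So equality holds in the theorem of Li and Son on a hypersurface $M\subset\mathbb C^3$ diffeomorphic to $S^3\times S^2$. ∎
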